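\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sol}{sol}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Realisation numbers of rigid graphs are universal from dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

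\begin{document}
\maketitle

\begin{abstract}
The \emph{realisation number} of a rigid graph counts its complex realisations with given generic edge lengths, up to isometry. In the plane it can be computed by combinatorial recursions, and it has been an open problem whether anything similar is possible in higher dimensions. We prove that in every dimension $d\ge3$ realisation numbers are universal: the number of nonsingular solutions of any square polynomial system over the integers is, up to an explicit power of two, an alternating sum of the realisation numbers of four minimally rigid graphs of polynomial size. We deduce that in each of these dimensions: (i) computing realisation numbers is polynomial-time equivalent to counting the complex solutions of arbitrary polynomial systems, (ii) it is $\#\mathsf P$-hard on graphs of bounded pathwidth, and (iii) realisation numbers depend on the characteristic of the ground field.
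\end{abstract}

\section{Introduction}

A graph is \emph{$d$-rigid} if a generic placement of its vertices in $d$-dimensional space is determined by its edge lengths up to isometries and finitely many choices. It is \emph{minimally $d$-rigid} if this fails after deleting any edge. Over the complex numbers the number of choices is the same for all generic placements. It is called the \emph{realisation number} of the graph $G$ and is denoted by $c_d(G)$; see \cite{BS,JO,DG}.

In the plane, $c_2(G)$ is defined by algebra but governed by combinatorics. Capco, Gallet, Grasegger, Koutschan, Lubbes and Schicho \cite{CGGKLS} found a recursion for minimally rigid graphs that uses only deletion and contraction of edges. Clarke et al.\ \cite{Clarke} expressed the same number as a tropical intersection number that depends only on the graphic matroid. Building on Jackson and Owen \cite{JO}, Dewar, Grasegger, Schicho, Tewari and Warren \cite{DGSTW} completed the picture with an algorithm for all rigid graphs, and left higher dimensions open.

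For $d\ge3$ much less is known. Individual values have been found with Gr\"obner bases \cite{GKT}, and Dewar, Nixon and Smith have proved divisibility theorems, lower bounds and parity restrictions \cite{DNS,DNSodd}. As they point out in \cite{DNS}, no combinatorial algorithm is known in any of these dimensions.

In this paper we show that the planar situation does not persist. From dimension three on, counting the realisations of a graph is as general as counting the solutions of an arbitrary system of polynomial equations.

Universality theorems go back to von Staudt and Kempe, with modern forms due to Mn\"ev \cite{Mnev} for point configurations and Kapovich and Millson \cite{KM} for linkages. We borrow from them the idea of performing arithmetic by geometric constructions. Their constructions need exact incidences or specially chosen lengths, whereas a realisation number allows no choice at all: the lengths are algebraically independent. Our contribution is to obtain exact arithmetic from generic lengths, by carrying it out at infinity.

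\subsection{A definition of realisation numbers over any field}

Let $k$ be an algebraically closed field of characteristic different from $2$ and of infinite transcendence degree over its prime field $\F$. For $p,p'\in k^d$ we write $p\cdot p'=\sum p_ip'_i$ and $|p|^2=p\cdot p$. Let $G=(V,E)$ be a graph with $|V|\ge d+1$, and regard the coordinates of its vertices as indeterminates. Let $D(G)$ be the field generated over $k$ by the squared edge lengths. We call $G$ \emph{minimally $d$-rigid over $k$} if these lengths form a transcendence basis of $D(K_V)$, where $K_V$ is the complete graph. In that case we set
\[
c_d(G;k):=[D(K_V):D(G)].
\]
This is the degree of the graph map of \cite{DGSTW}, which projects the Cayley--Menger variety onto the edge coordinates. Two generic realisations are congruent exactly when all their pairwise distances agree, so $c_d(G;\C)=c_d(G)$.

\subsection{Statement of results}

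A \emph{square system} is a list $F=(F_1,\dots,F_n)$ of integer polynomials in unknowns $x_1,\dots,x_n$ and parameters $\theta_1,\dots,\theta_r$, where $r=0$ is allowed. The parameters are always given values in $k$ that are algebraically independent over $\F$. A solution of $F=0$ is \emph{nonsingular} if $\det(\partial F_i/\partial x_j)$ does not vanish at it. We write $N(F;k)$ for the number of nonsingular solutions in $k^n$. Polynomials are given by \emph{circuits}, that is, sequences of additions, subtractions and multiplications starting from $0$, $1$ and the variables.

\begin{theorem}\label{thm:main}
Fix $d\ge3$. From a square system $F$ one can construct in polynomial time four graphs $G_{11},G_{12},G_{21},G_{22}$ on a common vertex set $V$, differing only in the edges at one vertex, with the following property. Over every field $k$ as above, all four are minimally $d$-rigid, and
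\[
\sum_{i,j=1}^2(-1)^{i+j}\,c_d(G_{ij};k)=2^{|V|-d-3}\,N(F;k).
\]
\end{theorem}

Let $\#\mathrm{HN}$ be the problem of counting the complex zeros of a finite set of integer polynomials, the answer $\infty$ being allowed. It is complete for the class $\mathsf{GCC}$ of B\"urgisser and Cucker \cite{BC}.

\begin{theorem}\label{thm:cons}
Fix $d\ge3$.
\begin{enumerate}[label=(\roman*)]
\item Computing $c_d(G)$ for minimally $d$-rigid graphs $G$ is equivalent to $\#\mathrm{HN}$ under polynomial-time Turing reductions.
\item Computing $c_d(G)$ is $\#\mathsf P$-hard already for minimally $d$-rigid graphs whose pathwidth is bounded by a constant depending only on $d$.
\item For every odd prime $p$ there is a graph $G$ with $O(\log p)$ vertices that is minimally $d$-rigid both over $\C$ and over fields $k$ of characteristic $p$, and has $c_d(G;k)\ne c_d(G)$.
\end{enumerate}
\end{theorem}

Each part is an obstacle to one of the planar methods. Unfolding the recursion of \cite{CGGKLS} writes $2c_2(G)$ as a number of efficiently checkable combinatorial objects, so this function lies in $\#\mathsf P$. By (i), such a formula for $c_3$ would solve $\#\mathrm{HN}$ in polynomial time with a $\#\mathsf P$ oracle. To our knowledge no such algorithm is known; $\#\mathrm{HN}$ was only recently shown to be solvable with an oracle in the counting hierarchy \cite{AGS}. By (ii), splitting graphs along small vertex sets, as in \cite{JO,GEL}, cannot give a polynomial-time algorithm even at bounded pathwidth, unless $\mathsf{FP}=\#\mathsf P$.

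Part (iii) needs no complexity assumption. In the plane, the squared lengths are products of two linear forms, so $2c_2(G;k)$ is the intersection number of a linear space with a generic translate of its reciprocal in a torus. This is a stable intersection number of Bergman fans (see \cite{Clarke} and \cite[Section~3.6]{MS}), and these fans do not depend on $k$. For $d\ge3$ there is no formula that is valid over all fields in this way.

\subsection{Examples}

\begin{example}
Let $f\colon\C^n\to\C^n$ be a dominant polynomial map with integer coefficients. Then $N(f(x)-\theta;\C)$ is the degree of $f$. So the degree of every such map is recorded by four realisation numbers in $3$-space.
\end{example}

\begin{example}
Proposition~\ref{prop:main} below refines Theorem~\ref{thm:main} by counting solutions of $F=0$ subject to a condition $J\ne0$. Take $F=x^{2^m}-x$ and $J=x^{3^m}-x$. We obtain minimally $3$-rigid graphs with $O(m)$ vertices and bounded pathwidth for which
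\[
c_3(G_{11})-c_3(G_{12})-c_3(G_{21})+c_3(G_{22})=2^{|V|-6}\bigl(2^m-1-\gcd(2^m-1,3^m-1)\bigr).
\]
\end{example}

\subsection{Structure of paper and notation}

Section~\ref{sec:back} collects background on pinned graphs and their configuration curves. In Section~\ref{sec:inf} we show that a difference of two realisation numbers detects when two vertices escape to infinity together, and we find a mechanism in which this happens. Seen from far away, the edges of such a mechanism have length zero. In Section~\ref{sec:arith} we use them to do arithmetic. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and Theorem~\ref{thm:cons} in Section~\ref{sec:cons}.

Throughout, $d\ge3$ is fixed and implied constants may depend on it. We use the same letter for a vertex and its position. A bar denotes reduction modulo the maximal ideal $\mm$ of a local ring, and a vector is \emph{primitive} if its entries lie in the ring and its reduction is non-zero.

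\section{Background on rigidity theory}\label{sec:back}

\subsection{Pinned graphs}

A \emph{pinned graph} $H$ has two kinds of vertices, \emph{pins} and \emph{inner vertices}, and no edge between two pins. If it has $I$ inner vertices, it has $dI-|E(H)|$ \emph{degrees of freedom}. The \emph{constants} of $H$ are the coordinates of its pins and the squared lengths of its edges. They are chosen in $k$ and are algebraically independent over $\F$. In particular, whenever we enlarge $H$, the new constants are independent of the old ones. We write $k_H$ for the algebraic closure of the field generated by the constants.

The edge equations define the \emph{configuration scheme} $C(H)\subseteq k^{dI}$. It is a generic fibre of a polynomial map. So, if it is non-empty, the dimension of each component is the number of degrees of freedom, and at the generic point of a component the coordinates of all vertices are algebraically independent over $\F$. If $H$ has no degree of freedom, we write $\sol(H)$ for the number of points of $C(H)$, counted with multiplicity. In characteristic zero all multiplicities in this paper equal $1$.

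Suppose $H$ has $b\ge d+1$ pins. Let $H^*$ be the graph obtained by adding a complete graph on the first $d+1$ pins and joining each other pin to the first $d$. The following routine lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:pin}
If $H$ has no degree of freedom and $\sol(H)>0$, then $H^*$ is minimally $d$-rigid over $k$ and $c_d(H^*;k)=2^{b-d-1}\sol(H)$.
\end{lemma}

\subsection{Algebraic curves and rigidity}

Let $H$ have one degree of freedom. A \emph{place} $v$ of $C(H)$ is a point of the smooth projective model of one of its components; we also write $v$ for the order of vanishing there. The \emph{weight} of $v$ is the multiplicity of that component, and sums over places are always weighted.

Let $K$ be the algebraic closure of $k((s))$, with valuation $\val$ normalised by $\val s=1$ and with valuation ring $\cO$. Expanding in a local parameter $s$ turns a place into a $K$-point of $C(H)$, at which $v=\val$. We use three standard facts.

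\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} For vertices $p,p'$ we have $\sol(H+pp')=\sum_v\max\{0,-v(|p-p'|^2)\}$. This says that a function on a curve takes a generic value as often as it has poles.
\item\label{F2} Let $H'\supseteq H$ also have one degree of freedom. The fibre of $C(H')$ over the $K$-point of a place $v$ is finite. Let $\varphi$ be a positively homogeneous function of degree one in the valuations of some functions on $C(H')$. Then the sum of $\varphi$ over the places above $v$ is the weight of $v$ times the sum of $\varphi$ over that fibre, counted with multiplicity. This is the decomposition of a finite extension into its completions.
\item\label{F3} If $H'$ is obtained by joining one new inner vertex to $d$ old vertices, then each such fibre consists of two simple points. Indeed, $d$ generic spheres meet transversally in two points.
\end{enumerate}

Places at infinity have been used to study flexibility in bond theory \cite{HSS} and in the theory of NAC-colourings \cite{GLS}, and to count planar realisations in \cite{CGGKLS,GEL}.

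\section{Detecting motions to infinity}\label{sec:inf}

Given $p\in K^d$, scale $(1,p,p\cdot p)$ to a primitive vector $(h,P,m)$. Its reduction is a point $\bar p$ of the projective quadric $P\cdot P=hm$, the conformal compactification of $k^d$. Put $\infty:=(0:0:1)$ and
\[
\nu(p):=\val(h,P)=\max\{0,\ \val(1,p)-\val(p\cdot p)\},
\]
where the valuation of a vector is the least valuation of its entries. Thus $\nu(p)>0$ if and only if $\bar p=\infty$. We write $\nu_v(p)$ for the value at a place $v$.

A \emph{null hyperplane} is given by an equation $\eta\cdot P=\alpha h$ with $\eta\ne0$ and $\eta\cdot\eta=0$. Since $d\ge3$, null hyperplanes form an irreducible family of dimension $d-1$. Their equations span all linear forms in $(h,P)$, so $\infty$ is the only point on all of them.

\subsection{Cranks}

An \emph{axis} is a set of $d-1$ pins $a_1,\dots,a_{d-1}$. The plane orthogonal to their differences is spanned by isotropic vectors $\eta^+,\eta^-$ with $\eta^+\cdot\eta^-=\frac12$. For any point $p$ write
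\[
p-a_1=p^0+p^+\eta^++p^-\eta^-,\qquad p^0\perp\eta^\pm .
\]
A \emph{crank} is an inner vertex $t$ joined to all pins of an axis. It moves on a circle: $t^0$ is constant, $t^+=u$ and $t^-=\rho/u$, where $\rho\neq0$ is generic. We call $u$ the \emph{coordinate} of the crank. An edge $tp$ of squared length $\lambda$ imposes
\[
p^-u+\rho\,p^+u^{-1}=|p-a_1|^2-2p^0\cdot t^0+|t-a_1|^2-\lambda .
\]
In homogeneous coordinates for $p$ this becomes
\begin{equation}\label{eq:crank}
L^-u^2-Mu+\rho L^+=0,\qquad L^\pm=2\eta^\mp\cdot(P-ha_1),
\end{equation}
where $M-m$ is a linear form in $(h,P)$. Each of $L^+=0$ and $L^-=0$ is a generic null hyperplane. We read off the following.

\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} If $\val u>0$ then $L^+(\bar p)=0$, and if $\val u<0$ then $L^-(\bar p)=0$.
\item\label{C2} If $\nu(p)>0$, then $M$ is a unit and $L^\pm$ are not, so $\val u\ne0$. If moreover the axis is new, then $\val L^\pm=\nu(p)$. The two roots then have valuations $\nu(p)$ and $-\nu(p)$, and they lie in $k((s))$ if the coordinates of $p$ do.
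\item\label{C3} If $p$ is another crank on the same axis, with coordinate $u'$, then the edge imposes $u'=\kappa u$. There are two choices for $\kappa\in k$, and each is transcendental over all constants other than $\lambda$.
\end{enumerate}

\subsection{A detector}

Let $H$ have one degree of freedom, and let $w,p$ be distinct inner vertices. Add a new axis with two cranks $t,t'$, a new pin $g$, and the edges $tw$ and $t'p$. Let $H_{p,1}$ and $H_{p,2}$ be obtained from the result by adding the edge $t't$ and the edge $t'g$, respectively.

\begin{lemma}\label{lem:detect}
There is a number $e$, depending on $H$ and $w$ but not on $p$, such that
\[
\sol(H_{p,2})-\sol(H_{p,1})=4\sum_{v}\min\{\nu_v(w),\nu_v(p)\}-e,
\]
where $v$ runs over the places of $C(H)$. If there is a place at which $\nu_v(w)>0$ and $p$ has a pole, then both counts on the left are positive.
\end{lemma}

\begin{proof}
Before the last edge is added, the configuration curve is a fourfold cover $C'$ of $C(H)$. Let $u,u'$ be the coordinates of $t,t'$. The function $|t'-g|^2$ is a combination of $1,u',1/u'$, and $|t'-t|^2$ is a combination of $1,u/u',u'/u$. In both cases the last two coefficients are non-zero. By \ref{F1},
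\[
\sol(H_{p,2})-\sol(H_{p,1})=\sum_{v'}\bigl(|v'(u)|+|v'(u')|-|v'(u)-v'(u')|\bigr)-e,
\]
where $v'$ runs over the places of $C'$, and $e=\sum_{v'}|v'(u)|$ does not depend on $p$. The summand is $2\min\{|v'(u)|,|v'(u')|\}$ if $v'(u)$ and $v'(u')$ have the same sign, and is zero otherwise.

If the summand is non-zero, then by \ref{C1} the points $\bar w$ and $\bar p$ lie on the same one of the two hyperplanes $L^\pm=0$. We claim that $\bar w=\bar p=\infty$. At all but finitely many places of $C(H)$, the vertices $w$ and $p$ occupy distinct points of $k^d$. The null hyperplanes through two such points form a family of dimension $d-3$. Along the whole curve we obtain a family of dimension at most $d-2$, which does not contain a generic null hyperplane. At each of the remaining places, a generic null hyperplane misses $\bar w$ and $\bar p$ unless they equal $\infty$. This proves the claim.

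Above a place $v$ with $\bar w=\bar p=\infty$, the four $K$-points have $\val u=\pm\nu_v(w)$ and $\val u'=\pm\nu_v(p)$ by \ref{C2}. Two of them have equal signs, and the formula follows from \ref{F2}.

Finally, suppose that $\nu_v(w)>0$ and $p$ has a pole at $v$. For a fixed choice of $u'$, one of the two choices of $u$ has $\val(u/u')\ne0$, so $\sol(H_{p,1})>0$. In $H_{p,2}$ the vertex $t'$ is joined to $d$ pins, which hold it at a point that is generic over $k_H$. So $|p-t'|^2$ has a pole at $v$, and $\sol(H_{p,2})>0$.
\end{proof}

\subsection{A mechanism that passes through $\infty$}

The \emph{seed} $S$ is the following pinned graph. Take inner vertices $w,w'$ and $2d-1$ disjoint axes. On the $i$th axis put two cranks $t_i,t_i'$, and add the edges $wt_i$, $t_it_i'$ and $t_i'w'$. There are $4d$ inner vertices and $(2d-1)(2d+1)$ edges, so $S$ has one degree of freedom. We call a place of $C(S)$ \emph{special} if $\nu_v(w)>0$.

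\begin{lemma}\label{lem:seed}
There are exactly $4^{2d-1}$ special places, each of weight $1$. At each of them there is a local parameter $s$ such that all coordinates lie in $k_S((s))$, the vector $sw$ lies in $k_S[[s]]^d$, and $|sw|^2$ is a unit. In particular $\nu_v(w)=1$.
\end{lemma}

\begin{proof}
By \ref{C3} the crank coordinates satisfy $u_i'=\kappa_iu_i$. At a special place $\val u_i\ne0$ by \ref{C2}, and hence $\val u_i'\ne0$. By \ref{C1}, $\bar w'$ lies on $2d-1\ge d+1$ independently chosen generic null hyperplanes, so $\bar w'=\infty$.

There are $4^{2d-1}$ ways to choose the $\kappa_i$ and the signs of the $\val u_i$. We show that each gives exactly one place. Exchanging $\eta^+$ and $\eta^-$ where necessary, we may assume that all signs are positive. Use the coordinates $X=w/|w|^2$ and $X'=w'/|w'|^2$, so that $w$ has homogeneous coordinates $(|X|^2,X,1)$. The equations \eqref{eq:crank} for the edges $wt_i$ and $w't_i'$ are $4d-2$ polynomial equations in the $4d-1$ variables $X,X',u_i$. They vanish at the origin, with linear parts
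\[
2\rho_i\,\eta_i\cdot X-u_i\qquad\text{and}\qquad 2\rho_i'\,\eta_i\cdot X'-\kappa_iu_i ,
\]
where $\eta_i$ is the vector $\eta^-$ of the $i$th axis. Eliminating $u_i$ leaves
\begin{equation}\label{eq:lin}
\eta_i\cdot X'=\tau_i\,\eta_i\cdot X\qquad(1\le i\le 2d-1),
\end{equation}
with generic isotropic directions $\eta_i$ and generic scalars $\tau_i=\kappa_i\rho_i/\rho_i'$.

We claim that the solutions of \eqref{eq:lin} form a line, spanned by a vector for which $|X|^2$, $|X'|^2$ and all $\eta_i\cdot X$ are non-zero. This is an open condition on an irreducible variety, so one example suffices. Let $e_1,e_2$ be the first two unit vectors, keep the $\eta_i$ generic, and take $\tau_i=(\eta_i\cdot e_2)/(\eta_i\cdot e_1)$. Then $(e_1,e_2)$ is a solution of the required kind. Suppose that
\[
(\eta\cdot e_1)(\eta\cdot X')-(\eta\cdot e_2)(\eta\cdot X)
\]
vanishes for all isotropic $\eta$. As a quadratic form in $\eta$ it is then a multiple of $|\eta|^2$. It vanishes at the third unit vector, so it is zero, and $(X,X')$ is a multiple of $(e_1,e_2)$. These linear forms in $(X,X')$ therefore span a space of dimension $2d-1$, and $2d-1$ generic choices of $\eta$ give a basis. This proves the claim.

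So the equations define a smooth curve germ at the origin. None of $|X|^2,|X'|^2,u_i$ vanishes identically on it, so it is a branch of $C(S)$. We may take $s=u_1$. Then $X/s$ has entries in $k_S[[s]]$ and $|X/s|^2$ is a unit, and the same follows for $sw=sX/|X|^2$.
\end{proof}

\section{Arithmetic at infinity}\label{sec:arith}

In this section $A$ is either $\cO$ or a power series ring over $k$ in $s$ and finitely many further variables. In both cases $A$ is a henselian local domain with residue field $k$. Vertices have coordinates in its field of fractions. We put $R:=A/sA$, and give $A^{d+2}$ the bilinear form
\[
\ip{(h,P,m)}{(h',P',m')}=hm'+h'm-2P\cdot P'.
\]
For a point $p$ put $\hat p:=(1,sp,s^2|p|^2)$, so that $\ip{\hat p}{\hat p'}=s^2|p-p'|^2$.

We call $p$ \emph{bounded} if $sp\in A^d$. The \emph{image} of $p$ is the class in $R^{d+2}$ of a primitive multiple of $\hat p$, taken up to units. It exists if $p$ is bounded or $A=\cO$. A point is bounded exactly when the coordinate $h$ of its image is a unit. Images are isotropic, and \emph{adjacent vertices have orthogonal images, whatever the length of the edge}.

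\subsection{Rods and projections}

A \emph{rod} is a list $Y=(y_0;y_1,\dots,y_{d-2})$ of bounded vertices such that:
\begin{enumerate}[label=(R\arabic*)]
\item the vector $s(y_0-y_1)$ is primitive, and $|y_0-y_j|^2\in A$ for all $j$;
\item the vectors $y_j-y_1$ for $2\le j\le d-2$ lie in $A^d$, and their Gram matrix is invertible over $A$.
\end{enumerate}
For $d=3$ the second condition is empty. The \emph{line} of $Y$ is the totally isotropic submodule of $R^{d+2}$ spanned by $\hat y_0$ and $\hat y_1$. Its \emph{points} are its primitive vectors, up to units. The \emph{residue data} of $Y$ are the reductions modulo $\mm$ of the $sy_j$ and the $|y_i-y_j|^2$. The residue datum of a single vertex is its image modulo $\mm$, as a projective point.

Suppose that the image of a vertex $r$ is not orthogonal to this line modulo $\mm$. Then exactly one point of the line is orthogonal to it, which we call the \emph{projection} of $r$. For $d=3$ this is the usual projection in the generalised quadrangle of a quadric \cite{PT}. The next lemma shows that a new vertex of degree $d$ performs this operation, and that \emph{both} of its positions give the correct answer.

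\begin{lemma}\label{lem:rod}
Let $Y$ be a rod, and let $z$ be a new vertex joined to its $d-1$ vertices.
\begin{enumerate}[label=(\roman*)]
\item If $A=\cO$, then the image of every position of $z$ lies on the line of $Y$.
\item Let $r$ be a vertex whose projection $Z$ exists and has $h(Z)$ a unit. Join $z$ also to $r$. Assume that the $d$ new squared lengths are algebraically independent over the residue data of $Y$ and $r$. Then $z$ has exactly two positions. Both are nonsingular solutions of the edge equations, and both are bounded with image $Z$.
\item Suppose also that $r$ is bounded, and that $z_1,\dots,z_{d-2}$ are such vertices with independent lengths. Then, for any choice of their positions, $(r;z_1,\dots,z_{d-2})$ is a rod. Its line is spanned by $Z$ and the image of $r$, and its residue data are algebraic over the old data and the new lengths.
\end{enumerate}
\end{lemma}

\begin{proof}
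Translation by a bounded vector induces an isometry of $A^{d+2}$ that preserves $h$, so we may assume $y_1=0$. By (R2), $A^d$ is the orthogonal sum of the span of $y_2,\dots,y_{d-2}$ and a unimodular module of rank $3$. We indicate the two components by $\parallel$ and $\perp$, and write $y:=(y_0)_\perp$. By (R1), we have $(y_0)_\parallel\in A^d$ and $|y|^2\in A$, and $U:=sy$ is primitive. Choose $U'$ in the rank $3$ module with $U\cdot U'=1$. Since $|U|^2\in\mm$, the span of $U,U'$ is unimodular, and there is a third basis vector $U''$ orthogonal to both with $|U''|^2=1$. Write
\[
z=z_\parallel+ay+s\beta U'+\varepsilon U''.
\]
We call $a$ the \emph{coordinate of $z$ along $Y$}. The edges to $Y$ prescribe $|z|^2$ and all $z\cdot y_j$. Equivalently, they prescribe $z_\parallel\in A^d$ and two elements $\gamma_1=z_\perp\cdot y$ and $\gamma_2=|z_\perp|^2$ of $A$. The remaining equations are
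\begin{equation}\label{eq:rod}
\beta=\gamma_1-a|y|^2,\qquad
\varepsilon^2=\gamma_2-2a\gamma_1+a^2|y|^2-s^2\beta^2|U'|^2 .
\end{equation}
If $A=\cO$, these give $\beta,\varepsilon\in A+aA$. Whenever this inclusion holds, we obtain
\begin{equation}\label{eq:image}
\hat z\equiv(1-a)\hat y_1+a\hat y_0\pmod{s(A+aA)}.
\end{equation}
Dividing by $a$ if $a\notin\cO$ proves (i).

For (ii), let $\tilde r$ be a primitive multiple of $\hat r$. An edge $zr$ of squared length $\lambda$ imposes $\ip{\hat z}{\tilde r}=s^2\lambda h(\tilde r)$. This is a polynomial equation in $a,\beta,\varepsilon$ over $A$, and modulo $s$ it reads
\[
\ip{\hat y_1}{\tilde r}+a\ip{\hat y_0-\hat y_1}{\tilde r}\equiv0 .
\]
The coefficient of $a$ is a unit because $h(Z)$ is. So $a$ is determined modulo $s$, and $\bar a$ is algebraic over the residue data.

Over the field generated by the residue data, the reductions of $z\cdot y_2,\dots,z\cdot y_{d-2},\gamma_1,\gamma_2$ generate the same field as the $d-1$ squared lengths to $Y$. They are therefore algebraically independent. By \eqref{eq:rod}, so are the reductions of $z\cdot y_2,\dots,z\cdot y_{d-2},\varepsilon^2$. In particular $\bar\varepsilon\ne0$. The three equations thus have two solutions modulo $\mm$, each with invertible Jacobian, and Hensel's lemma lifts them to $A$. There are no others, since $d$ sphere equations with a nonsingular solution amount to a non-zero quadratic equation on a line. By \eqref{eq:image} both solutions have image $Z$.

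For (iii), the coordinates of the $z_j$ along $Y$ agree modulo $s$. Hence $z_j-z_1\in A^d$, and the inner products of these differences are congruent modulo $\mm$ to those of their components $z_\parallel+\varepsilon U''$. By the previous paragraph, the reductions of these components are $d-2$ generic points of a nondegenerate space of dimension $d-2$. This gives (R2) and the assertion on residue data. If $s(r-z_1)$ were not primitive, then $\hat r$ would lie on the line of $Y$ modulo $\mm$ and so be orthogonal to it. This gives (R1).
\end{proof}

To \emph{project $r$ onto $Y$} will mean to add $d-2$ new vertices, each joined to $r$ and to the vertices of $Y$. This does not change the number of degrees of freedom.

\subsection{A coordinate frame}\label{sec:frame}

We enlarge the seed, and describe the new vertices at an arbitrary $K$-point above a special place.

First add three new axes with cranks $f_1,f_2,f_3$, each joined to $w$. By \ref{C2}, each $f_i$ has coordinates in $k((s))$, and modulo $s$ the vector $sf_i$ is a non-zero multiple of one of the vectors $\eta^\pm$ of its axis. So $f_i$, together with $d-2$ pins of its axis, forms a rod $Y_i$. All pins have image $\bo:=(1,0,0)$. The images $\bo,\hat w,\hat f_1,\hat f_2,\hat f_3$ have entries in $k\subseteq R$. The products $\ip{\bo}{\hat w}$ and $\ip{\hat f_i}{\hat f_j}$ for $i\ne j$ are non-zero, by Lemma~\ref{lem:seed} and the independence of the axes. All other products vanish.

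Next project $w$ onto each $Y_i$. By Lemma~\ref{lem:rod} this gives three rods, with lines spanned by $\hat f_i$ and $\hat w$.

A \emph{mark} is a further crank on the axis of $f_1$ that is joined to $f_1$. By \ref{C3} its image is $\bo+\delta\hat f_1$, where $\delta\in k$ is transcendental over all earlier constants. Add $r+1$ marks, with values $\delta,\delta_1,\dots,\delta_r$, and call the resulting pinned graph $H_0$.

There are non-zero $\alpha_1=1,\alpha_2,\alpha_3,\alpha$, algebraic over the constants that precede the marks, such that
\[
\bt_i:=\delta\alpha_i\hat f_i\quad\text{and}\quad\bw:=\delta^2\alpha\hat w
\qquad\text{satisfy}\qquad\ip{\bt_i}{\bt_j}=-\ip{\bo}{\bw}\quad(i\ne j).
\]
We rescale the form so that $\ip{\bo}{\bw}=1$. For $\xi\in R^3$ put $q(\xi)=\xi_1\xi_2+\xi_1\xi_3+\xi_2\xi_3$ and $\sigma_i(\xi)=\xi_1+\xi_2+\xi_3-\xi_i$. Define
\[
\pi(\xi):=\bo+\sum_i\xi_i\bt_i+q(\xi)\bw,\qquad \Pi_i(x):=\bt_i+x\bw .
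\]
With $e_1,e_2,e_3$ now denoting the unit vectors of $R^3$, we have
\begin{gather*}
\ip{\pi(\xi)}{\pi(\xi')}=q(\xi-\xi'),\qquad \ip{\pi(\xi)}{\Pi_i(x)}=x-\sigma_i(\xi),\\
\pi(\xi+xe_i)=\pi(\xi)+x\,\Pi_i(\sigma_i(\xi)),
\end{gather*}
and
\begin{equation}\label{eq:h}
h(\pi(\xi))=1+\delta\sum_i\alpha_i\xi_i+\delta^2\alpha\,q(\xi),\qquad h(\Pi_i(x))=\delta(\alpha_i+\delta\alpha x).
\end{equation}
The marks have images $\pi(e_1)$ and $\pi(\theta_je_1)$, where $\theta_j:=\delta_j/\delta$. These $\theta_j$ are algebraically independent and will be the parameters of our system. Note that $\delta$ is transcendental over $\F(\theta,\alpha_2,\alpha_3,\alpha)$. Hence
\begin{equation}\label{eq:hgood}
\text{the values in \eqref{eq:h} are non-zero whenever $\xi_1,\xi_2,\xi_3,x$ are algebraic over $\F(\theta)$.}
\end{equation}

\subsection{Evaluating circuits}

We say that $x\in R$ is \emph{constructed} if some vertex has image $\pi(xe_1)$. So $0$, $1$ and the $\theta_j$ are constructed. The next lemma evaluates a circuit on arbitrary points of the line of $Y_1$, including points at or near $\bt_1$.

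\begin{lemma}\label{lem:arith}
Let $z_1,\dots,z_n$ be vertices with images $x_i^0\bo+x_i^1\bt_1$ whose residue data are algebraic over the constants used so far. Add a new mark, with image $\pi(ce_1)$, and normalise the pairs $(x_i^0,x_i^1)$ by
\begin{equation}\label{eq:norm}
cx_i^0-x_i^1=c^{-1}.
\end{equation}
Let $\Psi$ be an integer polynomial in $c^{-1}$, the $\theta_j$ and the $x_i^0,x_i^1$, given by a circuit. Then $\Psi$ and the point $\pi(\Psi e_1+e_2)$ can be constructed by a sequence of projections, all of which satisfy the hypotheses of Lemma~\ref{lem:rod}(ii). The sequence depends only on the circuit, and it has $O(1)$ steps for each $z_i$ and each arithmetic operation.
\end{lemma}

\begin{proof}
Since $c$ is transcendental over the residue data, $cx_i^0-x_i^1$ is a unit and the normalisation is possible. We first describe the projections, and then check that each resulting point has $h$ a unit. Two steps are always defined.
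\begin{enumerate}[label=(\alph*)]
\item Projecting $\pi(\xi)$ onto the line spanned by $\bt_i,\bw$ gives $\Pi_i(\sigma_i(\xi))$. It also gives a rod whose line $\ell_i(\xi)$ contains all the points $\pi(\xi+xe_i)$.
\item Projecting $\Pi_i(x)$ onto $\ell_j(\xi)$, where $j\ne i$, gives $\pi\bigl(\xi+(x-\sigma_i(\xi))e_j\bigr)$.
\end{enumerate}
Using the lines $\ell_j(0)$, any one of the six points $\pi(xe_j),\Pi_i(x)$ yields the other five. In particular we can construct $\sigma_i(\xi)$ from $\pi(\xi)$.

\emph{Addition and subtraction.} Projecting $\Pi_i(x')$ onto $\ell_j(xe_i)$ gives $\pi(xe_i+x'e_j)$, from which we read off $x+x'$. Projecting $\Pi_3(x')$ onto $\ell_2(xe_1)$ gives $\pi(x,x'-x,0)$, from which we read off $x'-x$.

\emph{Multiplication.} Project $\bo$ onto $\ell_1(0,1+x,1-x)$. This is defined since $\ip{\bo}{\Pi_1(2)}=2$, and the result is $\pi(T(x),1+x,1-x)$ with $T(x)=(x^2-1)/2$. Reading off $\sigma_3$ and subtracting $1+x$ gives $T(x)$. Then
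\[
xx'=T(x+x')-T(x)-T(x')+T(0).
\]

\emph{Reading the inputs.} Construct $\ell_2(c-1,0,1)$, which contains $\Pi_2(c)$. The product of $x^0\bo+x^1\bt_1$ with $\Pi_2(c)$ is $cx^0-x^1$, so for each $z_i$ the projection onto this line is defined. It equals
\begin{equation}\label{eq:read}
\pi(c-1,\omega-1,1),\qquad\text{where }\omega=\frac{x^0}{cx^0-x^1},
\end{equation}
and $\sigma_1$ of this point is $\omega$. Projecting a pin in the same way gives $\omega=c^{-1}$. With the normalisation \eqref{eq:norm} we have $x^0=c^{-1}\omega$ and $x^1=\omega-c^{-1}$. From here on we use only $c^{-1}$, the values $\omega$, the $\theta_j$ and ring operations.

\emph{Boundedness.} For each point above, $\bar h$ is a rational function of $c$ whose coefficients are algebraic over the earlier constants. It suffices to show that this function is not identically zero.
\begin{itemize}
\item The points used to construct $\ell_2(c-1,0,1)$ have coordinates that are polynomials in $c$ over $\F$. Set $c=0$ and apply \eqref{eq:hgood}.
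\item At the points \eqref{eq:read} we have $q=c\omega-1$. As rational functions of $c$, both $\bar\omega$ and $c\bar\omega$ are regular at $c=\infty$. So by \eqref{eq:h}, $\bar h$ has a simple pole there.
\item All later points have coordinates that are polynomials in $c^{-1}$ and the values $\omega$, with coefficients in $\F(\theta)$. Each $\bar\omega$ vanishes at $c=\infty$, so \eqref{eq:hgood} applies there.
\end{itemize}
Finally, by Lemma~\ref{lem:rod}(iii) and induction, all residue data are algebraic over the constants used up to that step. Each new set of lengths is therefore independent of them.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We prove a slightly more flexible statement. The \emph{width} of a circuit is the largest number of intermediate results that have to be stored at one time.

\begin{proposition}\label{prop:main}
From a circuit for a square system $F$ and one further polynomial $J$, one can construct in polynomial time four graphs $G_{ij}$ on a common vertex set $V$, differing only in the edges at one vertex. The number of vertices is $O(n+r+\mathrm{size})$ and the pathwidth is $O(n+r+\mathrm{width})$.

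Suppose that, over $k$, the system $F$ has at least one nonsingular solution, and that every solution with $J\neq0$ is nonsingular. Let $N$ be the number of solutions with $J\ne0$. Then the four graphs are minimally $d$-rigid over $k$, and
\[
\sum_{i,j=1}^2(-1)^{i+j}c_d(G_{ij};k)=2^{|V|-d-3}N .
\]
\end{proposition}

\subsection{The construction}

Given a circuit for a polynomial $f$, substitute $x_i=x_i^1/x_i^0$ and compute with unreduced fractions. Let $f^\sharp$ be the resulting numerator. Its circuit is larger and wider by only a constant factor. If all $x_i^0$ are units, then $f^\sharp$ is a unit times $f(x)$.

\emph{The equations.} To $H_0$ add \emph{input vertices} $z_1,\dots,z_n$, each joined to the $d-1$ vertices of $Y_1$. Add a mark, and add the projections of Lemma~\ref{lem:arith} that construct $F_1^\sharp,\dots,F_n^\sharp$. For each $i$, add a \emph{closing edge} from $f_2$ to the vertex that represents $F_i^\sharp$. Call the result $H_1$. The inputs add $n$ degrees of freedom and the closing edges remove $n$, so $H_1$ has one.

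The curve $C(H_1)$ may have many points above a special place that are unrelated to solutions of $F$. We make no attempt to describe them. Instead we filter them out with a second circuit, whose lengths are new.

\emph{The filter.} Add another mark, with image $\pi(ce_1)$. Put $Q:=2^{|E(H_1)|}$ and
\[
\Psi_1:=x_1^0\cdots x_n^0\Bigl(\sum_{i=1}^nc^{-i}F_i\Bigr)^\sharp,\qquad
\Psi_2:=x_1^0\cdots x_n^0\Bigl(J+\sum_{i=1}^nc^{-i}F_i\Bigr)^\sharp .
\]
Add the projections of Lemma~\ref{lem:arith} that construct vertices $p_j$ with images $\pi(\Psi_j^Qe_1+e_2)$, for $j=1,2$. The powers are computed by repeated squaring. The filter is attached only to $H_0$ and to the input vertices. Call the result $H$.

\emph{The graphs.} In the notation of Lemmas~\ref{lem:pin} and~\ref{lem:detect}, put $G_{ij}:=(H_{p_i,j})^*$. These graphs differ only in the edges at $t'$, and they do not depend on $k$.

\subsection{Counting points above the special places}

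Consider a $K$-point of $C(H_1)$ above a special place. By Lemma~\ref{lem:rod}(i), the input vertices have images $x_i^0\bo+x_i^1\bt_1$. We call $\bar x=(\bar x_i^1/\bar x_i^0)_i\in(k\cup\{\infty\})^n$ the \emph{value} of the $K$-point.

\begin{lemma}\label{lem:filter}
At every extension of this point to $C(H)$, the vertices $p_1,p_2$ have poles, and $\nu(p_1),\nu(p_2)\in\{0,1\}$. The difference $\nu(p_2)-\nu(p_1)$ equals $1$ if $\bar x\in k^n$, $F(\bar x)=0$ and $J(\bar x)\ne0$. Otherwise it equals $0$.
\end{lemma}

\begin{proof}
The point lies in a finite fibre that is defined over $k_{H_1}((s))$. By B\'ezout's theorem the fibre has length at most $Q$. So the coordinates of the point lie in an extension of $k_{H_1}((s))$ of degree at most $Q$. This has two consequences. First, the residue data of the inputs lie in $k_{H_1}$, so Lemma~\ref{lem:arith} applies to the filter. Second, $\Psi_j\in R$ is represented by an element whose valuation is either $0$ or at least $1/Q$. Hence $\Psi_j^Q$ is a unit or is zero in $R$.

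The vertex $p_j$ is bounded, and its image differs from $\bo$ modulo $\mm$. Hence $\val p_j=-1$. Modulo $s$, the element $s^2|p_j|^2$ is a unit times $\ip{\bo}{\pi(\Psi_j^Qe_1+e_2)}=\Psi_j^Q$. If $\Psi_j$ is a unit, then $\val|p_j|^2=-2$ and $\nu(p_j)=1$. Otherwise $\val|p_j|^2\ge-1$ and $\nu(p_j)=0$.

If some $\bar x_i=\infty$, then neither $\Psi_j$ is a unit. Otherwise, recall that $c$ is transcendental over $k_{H_1}$. So $\Psi_1$ is a unit exactly when $F(\bar x)\neq0$, and $\Psi_2$ is a unit exactly when $F(\bar x)\ne0$ or $J(\bar x)\ne0$.
\end{proof}

\begin{lemma}\label{lem:lift}
Fix a $K$-point of $C(H_0)$ above a special place, and let $\bar x$ be a nonsingular solution of $F$. Let $I'$ be the number of inner vertices of $H_1$ outside $H_0$. Then the point has exactly $2^{I'}$ extensions to $C(H_1)$ with value $\bar x$, and they are all simple.
\end{lemma}

\begin{proof}
Fix one of the two positions of the mark in $H_1$. All vertices placed so far have coordinates in $k((s))$. The entries of $\bar x$ are algebraic over $\F(\theta)$, so $1+\delta\bar x_i\neq0$. By \eqref{eq:image}, an input vertex has value $\bar x_i$ if and only if its coordinate $a_i$ along $Y_1$ lies in $\cO$ and reduces to $\bar a_i:=\delta\bar x_i/(1+\delta\bar x_i)$.

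Ignore the closing edges for the moment, treat the $a_i$ as variables, and work over
\[
A=k[[s,\,a_1-\bar a_1,\dots,a_n-\bar a_n]].
\]
The lengths at $z_i$ are independent of $\bar a_i$, so the right side of the second equation in \eqref{eq:rod} is a unit. Hence $z_i$ has two positions over $A$. Both have image $\pi(x_ie_1)$, where $x_i=a_i/(\delta(1-a_i))$. By Lemmas~\ref{lem:arith} and~\ref{lem:rod}, each later vertex also has two positions over $A$.

Substituting elements of $\cO$ with reductions $\bar a_i$ for the $a_i$ defines a local homomorphism $A\to\cO$. At each step it sends the two positions to two distinct nonsingular solutions over $K$, and these are all the solutions. So the $K$-points with value $\bar x$ correspond bijectively to a choice of one position for each vertex, together with such a substitution.

Fix a choice of positions. The $i$th closing equation, multiplied by $s^2$, is an element of $A$. Modulo $s$ it is a unit times $\ip{\pi(F_i^\sharp e_1)}{\Pi_2(0)}=-F_i^\sharp$, and hence a unit times $F_i(x)$. The change of variables from $a$ to $x$ is invertible, and $\bar x$ is nonsingular. By Hensel's lemma the closing equations have exactly one solution $a\in\cO^n$ with reduction $\bar a$, and it is simple.
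\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $H$ have $I$ inner vertices. A place of $C(H)$ with $\nu_v(w)>0$ lies above one of the $4^{2d-1}$ special places, and at the corresponding $K$-points $\nu(w)=1$. Each of the $I-4d$ inner vertices outside the seed contributes a factor of $2$ to the number of $K$-points whose value is a given nonsingular solution. This follows from Lemma~\ref{lem:lift} for the vertices of $H_1$ outside $H_0$, and from \ref{F3} for the others. By \ref{F2} and Lemma~\ref{lem:filter},
\[
\sum_v\bigl(\min\{\nu_v(w),\nu_v(p_2)\}-\min\{\nu_v(w),\nu_v(p_1)\}\bigr)=4^{2d-1}\,2^{I-4d}\,N=2^{I-2}N .
\]
Applying Lemma~\ref{lem:detect} to $p_2$ and to $p_1$ and subtracting, we get
\[
\sum_{i,j=1}^2(-1)^{i+j}\sol(H_{p_i,j})=2^IN .
\]
Since $F$ has a nonsingular solution, Lemmas~\ref{lem:filter} and~\ref{lem:lift} give a place at which $\nu_v(w)>0$ and $p_1,p_2$ have poles. So all four counts are positive. In particular there are no parallel edges, as their lengths would differ. Let $b$ be the number of pins, so that $|V|=I+2+b$. By Lemma~\ref{lem:pin} the $G_{ij}$ are minimally $d$-rigid, and the alternating sum of their realisation numbers is $2^{b-d-1}2^IN=2^{|V|-d-3}N$.

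The bound on $|V|$ follows from Lemma~\ref{lem:arith}, since the $Q$th powers take $|E(H_1)|$ squarings each. For the pathwidth, put in every bag the $O(n+r)$ vertices consisting of $H_0$, all pins and marks, the inputs and the vertices used to read them, the outputs, and $t,t'$. Each arithmetic operation adds $O(1)$ vertices. These are joined only to each other, to the vertices just listed, and to the vertices representing its operands. Following the circuits in order gives the required path decomposition.
\end{proof}

We can now deduce the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Introduce a new unknown $x_0$, and apply Proposition~\ref{prop:main} to the system
\[
x_0(x_0-1)=0,\qquad x_0F_i+(1-x_0)x_i=0\quad(1\le i\le n),
\]
with $J=x_0\det(\partial F_i/\partial x_j)_{i,j=1}^n$. A circuit for $J$ can be found in polynomial time \cite{Berk}. The origin is a nonsingular solution over every field. The solutions with $J\ne0$ are the points $(1,x)$ with $x$ a nonsingular solution of $F$, and these are nonsingular as well.
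\end{proof}

\section{Complexity and characteristic}\label{sec:cons}

In this section we prove the three parts of Theorem~\ref{thm:cons}.

\subsection{Equivalence with counting solutions}

We pass through Euler characteristics, whose connection with $\#\mathrm{HN}$ is due to B\"urgisser, Cucker and Lotz \cite{BCL}. We need the following case of \cite[Theorem~3.4]{STV}. Let $U\subset\C^l$ be a smooth hypersurface. Let $\beta_j$ be the number of nondegenerate critical points of a generic linear function on the intersection of $U$ with a generic affine subspace of dimension $j$. For $j=1$ this is the number of intersection points. Then
\begin{equation}\label{eq:stv}
\chi(U)=\sum_{j=1}^l(-1)^{j-1}\beta_j .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cons}(i)]
Let $Z\subseteq\C^n$ be the zero set of integer polynomials $g_1,\dots,g_m$, which may contain generic parameters. Put $g=\sum y_ig_i(x)$ and $U=\{g=1\}\subset\C^{n+m}$. This hypersurface is smooth, and it is a bundle of affine spaces over $\C^n\setminus Z$. Hence $\chi(Z)=1-\chi(U)$. The number $\beta_j$ counts the nonsingular solutions $(z,\mu)\in\C^j\times\C$ of the Lagrange system
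\[
g(\theta_0+\Theta z)=1,\qquad \mu\,\nabla_z\,g(\theta_0+\Theta z)=\theta',
\]
where the entries of $\theta_0,\Theta,\theta'$ are new parameters. By Theorem~\ref{thm:main} and \eqref{eq:stv}, we can compute $\chi(Z)$ with an oracle for $c_d$.

Apply this to the intersections of $Z$ with $j=0,\dots,n$ generic hyperplanes. If $Z$ is non-empty, the largest $j$ giving a non-zero Euler characteristic is $\dim Z$. So we can decide whether $Z$ is finite, and in that case $|Z|=\chi(Z)$.

For the converse, we use that the degree of an affine variety given by integer polynomials can be computed in polynomial time with an oracle for $\#\mathrm{HN}$ \cite{BC}. Let $G$ be minimally $d$-rigid with $m$ edges. Setting $\binom{d+1}2$ suitable coordinates to zero turns its squared edge lengths into a quadratic map $f\colon\C^m\to\C^m$ of degree $2^dc_d(G)$; see \cite[Lemma~3.2]{DG}. Put $M=2^{3m}$. Let $X\cong\C^m$ be the variety defined by $y_{i,0}=f_i(x)$ and $y_{i,j+1}=y_{i,j}^2$ for $0\le j<3m$.

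For spaces of polynomials $\mathcal L_1,\dots,\mathcal L_m$ containing $1$, let $[\mathcal L_1,\dots,\mathcal L_m]$ be the number of common zeros of generic members. This index is monotone under inclusion, and additive in each entry under products of spaces \cite{KK}. Let $\mathcal A$ be spanned by $1$ and the $x_i$, and $\mathcal B$ by $1$ and the $f_i^{2^j}$ for $0\le j\le3m$. Then $\deg X=[\mathcal A+\mathcal B,\dots,\mathcal A+\mathcal B]$ and $[\mathcal B,\dots,\mathcal B]=M^m\deg f$. Since $\mathcal B\subseteq\mathcal A+\mathcal B\subseteq\mathcal A\mathcal B$, B\'ezout's theorem applied to the mixed terms gives
\[
0\le\deg X-M^m\deg f\le(2M+1)^m-(2M)^m<M^m .
\]
Hence $\deg f=\lfloor\deg X/M^m\rfloor$.
\end{proof}

\subsection{Graphs of bounded pathwidth}

We use Plaisted's encoding of truth assignments by roots of unity \cite{Pl}, with the modular counting used in \cite{GKS}.

\begin{proof}[Proof of Theorem~\ref{thm:cons}(ii)]
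Let $\phi$ be a 3-CNF formula in $m$ variables, and let $\ell$ be one of the first $m+1$ odd primes. Choose a prime $\ell'>\max\{m,\ell\}$ of polynomial size. For $1\le i\le m$, let $p_i$ be the least prime congruent to $2$ modulo $\ell$ and to $i$ modulo $\ell'$. These primes are distinct, and they have polynomial size by Linnik's theorem.

Put $M=p_1\cdots p_m$ and $F=x^M-1$. The roots of $F$ are nonsingular. Through $\zeta_i=x^{M/p_i}$ they correspond bijectively to tuples of $p_i$th roots of unity. Declare the $i$th variable true if $\zeta_i=1$. The sum $E_i=1+\zeta_i+\dots+\zeta_i^{p_i-1}$ equals $p_i$ in that case and $0$ otherwise. Replace the $i$th variable by $E_i$ and its negation by $p_i-E_i$, and let $J$ be the product over the clauses of the sums of their literals. Then $J(x)\ne0$ if and only if the assignment satisfies $\phi$.

The number of roots giving a fixed assignment is a product of factors $p_i-1$, so it is congruent to $1$ modulo $\ell$. Both $F$ and $J$ have circuits of polynomial size and bounded width, if we recompute $E_i$ whenever it is needed. By Proposition~\ref{prop:main}, four realisation numbers of graphs of bounded pathwidth determine the number of satisfying assignments modulo $\ell$. The Chinese remainder theorem then gives the number itself.
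\end{proof}

\subsection{Dependence on the characteristic}

\begin{proof}[Proof of Theorem~\ref{thm:cons}(iii)]
Apply Proposition~\ref{prop:main} with $F=x$ and the constant polynomial $J=p$, which has a circuit of size $O(\log p)$. The hypotheses hold over every field. The alternating sum equals $2^{|V|-d-3}$ over $\C$ and $0$ in characteristic $p$. So at least one of the four graphs has different realisation numbers in the two cases.
\end{proof}

\begin{remark}
Our detector relies on the point $\infty$ of Euclidean space, which has no counterpart on the sphere. We do not know whether Theorem~\ref{thm:main} holds for spherical realisation numbers in dimension at least three, which count completions of partial matrices of rank at least four (see \cite[Section~4]{DGSTW}).
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AGS} R.~Andrews, A.~Garg and \'E.~Schost. Hilbert's Nullstellensatz is in the counting hierarchy. arXiv:2602.17904, 2026.

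\bibitem{Berk} S.~J.~Berkowitz. On computing the determinant in small parallel time using a small number of processors. \emph{Inform. Process. Lett.} 18, 1984.

\bibitem{BS} C.~Borcea and I.~Streinu. The number of embeddings of minimally rigid graphs. \emph{Discrete Comput. Geom.} 31, 2004.

\bibitem{BC} P.~B\"urgisser and F.~Cucker. Counting complexity classes for numeric computations II: algebraic and semialgebraic sets. \emph{J. Complexity} 22, 2006.

\bibitem{BCL} P.~B\"urgisser, F.~Cucker and M.~Lotz. The complexity to compute the Euler characteristic of complex varieties. \emph{C. R. Math. Acad. Sci. Paris} 339, 2004.

\bibitem{CGGKLS} J.~Capco, M.~Gallet, G.~Grasegger, C.~Koutschan, N.~Lubbes and J.~Schicho. The number of realizations of a Laman graph. \emph{SIAM J. Appl. Algebra Geom.} 2, 2018.

\bibitem{Clarke} O.~Clarke, S.~Dewar, D.~Green Tripp, J.~Maxwell, A.~Nixon, Y.~Ren and B.~Smith. A tropical approach to rigidity: counting realisations of frameworks. arXiv:2502.10255, 2025.

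\bibitem{DG} S.~Dewar and G.~Grasegger. The number of realisations of a rigid graph in Euclidean and spherical geometries. \emph{Algebr. Comb.} 7, 2024.

\bibitem{DGSTW} S.~Dewar, G.~Grasegger, J.~Schicho, A.~K.~Tewari and A.~Warren. Computing the number of realisations of a rigid graph. arXiv:2510.02988, 2025.

\bibitem{DNS} S.~Dewar, A.~Nixon and B.~Smith. The $d$-dimensional realisation number of a rigid graph. arXiv:2602.20766, 2026.

\bibitem{DNSodd} S.~Dewar, A.~Nixon and B.~Smith. Odd realisation numbers of rigid graphs. arXiv:2611.12245, 2026.

\bibitem{GKS} J.~von zur Gathen, M.~Karpinski and I.~Shparlinski. Counting curves and their projections. \emph{Comput. Complexity} 6, 1996.

\bibitem{GEL} G.~Grasegger, B.~El Hilany and N.~Lubbes. Coupler curves of moving graphs and counting realizations of rigid graphs. \emph{Math. Comp.} 93, 2024.

\bibitem{GKT} G.~Grasegger, C.~Koutschan and E.~Tsigaridas. Lower bounds on the number of realizations of rigid graphs. \emph{Exp. Math.} 29, 2020.

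\bibitem{GLS} G.~Grasegger, J.~Legersk\'y and J.~Schicho. Graphs with flexible labelings. \emph{Discrete Comput. Geom.} 62, 2019.

\bibitem{HSS} G.~Heged\"us, J.~Schicho and H.-P.~Schr\"ocker. The theory of bonds: a new method for the analysis of linkages. \emph{Mech. Mach. Theory} 70, 2013.

\bibitem{JO} B.~Jackson and J.~C.~Owen. Equivalent realisations of a rigid graph. \emph{Discrete Appl. Math.} 256, 2019.

\bibitem{KM} M.~Kapovich and J.~J.~Millson. Universality theorems for configuration spaces of planar linkages. \emph{Topology} 41, 2002.

\bibitem{KK} K.~Kaveh and A.~G.~Khovanskii. Mixed volume and an extension of intersection theory of divisors. \emph{Mosc. Math. J.} 10, 2010.

\bibitem{MS} D.~Maclagan and B.~Sturmfels. \emph{Introduction to Tropical Geometry}. American Mathematical Society, 2015.

\bibitem{Mnev} N.~E.~Mn\"ev. The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. In \emph{Lecture Notes in Math.} 1346, Springer, 1988.

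\bibitem{PT} S.~E.~Payne and J.~A.~Thas. \emph{Finite Generalized Quadrangles}. Pitman, 1984.

\bibitem{Pl} D.~A.~Plaisted. New NP-hard and NP-complete polynomial and integer divisibility problems. \emph{Theoret. Comput. Sci.} 31, 1984.

\bibitem{STV} J.~Seade, M.~Tib\u{a}r and A.~Verjovsky. Global Euler obstruction and polar invariants. \emph{Math. Ann.} 333, 2005; arXiv:math/0310431.

\end{thebibliography}

\appendix

\section{Pinned counts and realisation numbers}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:pin}]
Let $B$ be the set of pins, and regard all coordinates as indeterminates. Since $\sol(H)>0$, the squared edge lengths $\lambda$ of $H$ are algebraically independent over the field $L$ generated by the pin coordinates. Moreover, $\sol(H)$ is the degree of the field of all coordinates over $L(\lambda)$.

Let $\beta$ be the list of affine coordinates of the inner vertices with respect to the first $d+1$ pins. These are rational functions of the squared distances. Conversely, all squared distances are rational functions of $\beta$ and the squared distances between pins. So the field of all coordinates is $L(\beta)$, and $D(K_V)=D(K_B)(\beta)$, both extensions being purely transcendental. The degree of the map $\beta\mapsto\lambda$ is unchanged when the ground field is extended from $D(K_B)$ to $L$. Hence
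\[
\sol(H)=[D(K_V):D(K_B)(\lambda)].
\]

Let $G_B$ be the graph that was added on the pins. Applying the last formula to $G_B$, with only the first $d+1$ vertices pinned, gives $[D(K_B):D(G_B)]=2^{b-d-1}$. Adjoining the independent elements $\lambda$ to both fields preserves this degree, and $D(G_B)(\lambda)=D(H^*)$. Therefore $[D(K_V):D(H^*)]=2^{b-d-1}\sol(H)$. Finally, $H^*$ has $d|V|-\binom{d+1}2$ edges, which is the transcendence degree of $D(K_V)$. So it is minimally $d$-rigid over $k$.
\end{proof}

\end{document}
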